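\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\Bool}{\mathit{Bool}}
\newcommand{\Def}{\mathit{Def}}
\newcommand{\Inst}{\mathit{Inst}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\Cert}{\mathit{Cert}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ann}[1]{\langle #1\rangle}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\hK}{\hat{K}}
\newcommand{\oG}{\overline{G}}
\newcommand{\imp}{\rightarrow}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\Nat}{\mathbb{N}}

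\title{A complete axiomatization of coalition announcement logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sound and complete axiomatization of coalition announcement logic in its own language, solving a problem that has been open since 2008. The system extends public announcement logic with two axioms and two infinitary rules. One rule uses a fresh variable to pass to a larger model, in which a single formula certifies that an announcement is winning. We also axiomatize the extensions with group announcements and with common knowledge. Finally, we show that the canonical model method used for related logics fails here: no countable set of truth-preserving rules makes every maximally consistent theory satisfiable.
\end{abstract}

\section{Introduction}

In \cite{AD08}, {\AA}gotnes and van Ditmarsch combine public announcement logic \cite{Plaza} with coalition logic \cite{Pauly}. The result, coalition announcement logic ($CAL$), has the language
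$$\phi ::= p \mid \neg\phi \mid \phi\wedge\phi \mid K_i\phi \mid [\phi]\phi \mid \coal{G}\phi .$$
The formula $\coal{G}\phi$ says that the agents in $G$ can announce things they know in such a way that $\phi$ results, regardless of what the other agents announce at the same moment. It thus describes a one-round game, in which the coalition has a \emph{winning} announcement if no simultaneous reply defeats it.

Two closely related logics have a single quantifier in place of this alternation. Arbitrary public announcement logic ($APAL$) \cite{APAL} quantifies over all epistemic announcements. Group announcement logic ($GAL$) \cite{GAL} has the language
$$\phi ::= p \mid \neg\phi \mid \phi\wedge\phi \mid K_i\phi \mid [\phi]\phi \mid [G]\phi ,$$
where $[G]\phi$ says that $\phi$ holds after every announcement by $G$. Both logics have complete axiomatizations with an infinitary rule, which derives a quantified formula from all of its instances \cite{APAL,GAL,BD15}. No axiomatization of $CAL$ was given in \cite{AD08}, and the problem of finding one is recorded in \cite{ADF16,GA18} and in the survey \cite[Section 4.2]{TBA}.

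Galimullin and Alechina \cite{GA17} proposed a system for $CoGAL$, the logic with both $[G]$ and $\coal{G}$. They later reported a gap in the completeness proof and left that case open as well \cite{GA18}. The best positive result so far \cite{GA18,Gal21} is an axiomatization of $CoRGAL$, whose language is
$$\phi ::= p \mid \neg\phi \mid \phi\wedge\phi \mid K_i\phi \mid [\phi]\phi \mid [G,\phi]\phi \mid \coal{G}\phi .$$
The auxiliary operator $[G,\psi]$ quantifies over announcements by $G$ made together with a fixed $\psi$. It separates the two quantifiers hidden in a coalition operator, so that each can be given its own rule.

In this paper we axiomatize $CAL$ without auxiliary operators. To see the difficulty, suppose that we are building a model and have decided that $\coal{G}\phi$ is to be true. We must choose an announcement $\psi$ for $G$, and then make $[\psi\wedge\chi]\phi$ true for \emph{every} reply $\chi$. These are infinitely many commitments, and they must survive all later steps of the construction. In $CoRGAL$ one formula holds them together. In $CAL$ there is no evident candidate, since each of its quantifiers lets all agents speak, including the members of $G$, who should say $\psi$ and nothing more.

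Our solution is to find such a formula in a \emph{larger} model. We attach new states that record what $G$ has said, and we use a fresh variable $r$ to mark the old states. The new states are arranged so that a fixed epistemic formula can survive a joint announcement only if the contribution of $G$ to it was exactly $\psi$. We can then quantify over all joint announcements and disregard those that falsify this formula. The delicate point is that the new states must not make additional sets of old states definable, as this would strengthen the opponents. We achieve this by indexing the new states by the points of a shift space.

Section \ref{sec.logic} presents the logic and an example. Section \ref{sec.ax} contains the axiomatization and its soundness proof. In Section \ref{sec.comp} we prove completeness, first for $CAL$ and then for $CoGAL$ and the extensions with common knowledge. Section \ref{sec.canon} shows that the usual canonical model construction cannot work for $CAL$. Related work is discussed in Section \ref{sec.comparison}.

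\section{The logic $CAL$}\label{sec.logic}

We fix a countably infinite set $\Prop$ of variables and a finite non-empty set $A$ of agents. For $G\subseteq A$ we write $\oG$ for $A\setminus G$.

\subsection{Syntax}

\begin{definition}
The language $\cL_{CAL}$ is given by
$$\phi ::= \top \mid p \mid \neg\phi \mid \phi\wedge\phi \mid K_i\phi \mid [\phi]\phi \mid \coal{G}\phi ,$$
where $p\in\Prop$, $i\in A$ and $G\subseteq A$. The fragment without $\coal{G}$ is $\cL_{PAL}$. The fragment that also lacks $[\phi]$ is $\cL_{EL}$, and its members are called \emph{epistemic}. The set $\cL_G$ of \emph{announcements by $G$} consists of the formulas $\bigwedge_{i\in G}K_i\psi_i$ with all $\psi_i$ epistemic. In particular, $\cL_\emptyset=\{\top\}$.
\end{definition}

Besides the other Boolean connectives we use $\hK_i\phi:=\neg K_i\neg\phi$, $\ann{\alpha}\phi:=\neg[\alpha]\neg\phi$, $K_G\phi:=\bigwedge_{i\in G}K_i\phi$ and $\hK_G\phi:=\bigvee_{i\in G}\hK_i\phi$. We also put
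$$\Box\phi:=\coal{\emptyset}\phi \qquad\text{and}\qquad \phi_{\psi,\chi}:=\psi\wedge[\psi\wedge\chi]\phi .$$
The last formula says that $\psi$ can be announced and secures $\phi$ against the reply $\chi$.

\subsection{Background}

We need one fact about shift spaces and one about the Cantor space.

Let $U$ be a non-empty set, $\mathcal{D}$ a Boolean algebra of subsets of $U$, and $I=U^{\mathbb{Z}}$. Define $\pi:I\to U$ by $\pi(x)=x(0)$, and the bijection $\sigma:I\to I$ by $(\sigma x)(k)=x(k+1)$. A \emph{box} is a set $\{x\in I\mid x(k)\in D_k \text{ for } |k|\leq n\}$ with all $D_k\in\mathcal{D}$. A \emph{cylinder set} is a finite union of boxes.

\begin{lemma}\label{shift}\
\begin{enumerate}
\item The cylinder sets form a Boolean algebra that contains $\pi^{-1}[D]$ for all $D\in\mathcal{D}$. If $J$ is a cylinder set, then so are $\sigma[J]$ and $\sigma^{-1}[J]$, and $\pi[J]\in\mathcal{D}$.
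\item If $J$ is a non-empty cylinder set and $\sigma[J]\subseteq J$, then $J=I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is immediate, as $\pi$ maps a non-empty box onto its side $D_0$. For the second, let membership in $J$ depend only on the coordinates in $[-n,n]$. Take $x\in J$ and any $x'\in I$. Choose $x''$ with $x''(k)=x(k)$ and $x''(k+2n+1)=x'(k)$ for $|k|\leq n$. Then $x''\in J$, so $\sigma^{2n+1}x''\in J$, and hence $x'\in J$.
\end{proof}

\begin{lemma}\label{cantor}
Let $C,C'$ be non-empty clopen subsets of $2^{\Nat}$. Any two distinct points of $C$ can be sent to any two distinct points of $C'$, in a given order, by a homeomorphism from $C$ onto $C'$.
\end{lemma}
\begin{proof}
Split each set into two clopen pieces that separate its two points. Each piece is homeomorphic to $2^{\Nat}$, which is a topological group and therefore homogeneous.
\end{proof}

\subsection{Structures}

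\begin{definition}
A \emph{model} $M=(W,\sim,V)$ consists of a set $W$ of states, an equivalence relation $\sim_i$ on $W$ for each agent $i$, and a valuation $V:\Prop\to\mathcal{P}(W)$. Its restriction to $X\subseteq W$ is written $M|X$. The \emph{$i$-saturation} of $X$ is the union of the $i$-classes that meet $X$.

$\Bool(M)$ is the Boolean algebra generated by the sets $V(p)$, and $\Def(M)$ is the least Boolean algebra that includes $\Bool(M)$ and is closed under all saturations. An \emph{$i$-move} is a member of $\Def(M)$ that is a union of $i$-classes. A \emph{$G$-move} is a set $\bigcap_{i\in G}X_i$ where each $X_i$ is an $i$-move. The only $\emptyset$-move is $W$.
\end{definition}

\subsection{Semantics}

\begin{definition}
Write $\br{\phi}^M$ for the set of states of $M$ at which $\phi$ is true, and $M|\phi$ for $M|\br{\phi}^M$. Variables and Boolean connectives are interpreted as usual, and
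\[
\begin{array}{lll}
M,w\models K_i\phi & \text{iff} & M,w'\models\phi \text{ for all } w'\sim_i w\\
M,w\models[\alpha]\phi & \text{iff} & M,w\models\alpha \text{ implies } M|\alpha,w\models\phi\\
M,w\models\coal{G}\phi & \text{iff} & (\exists\psi\in\cL_G)(\forall\chi\in\cL_{\oG})\ M,w\models\phi_{\psi,\chi}.
\end{array}
\]
A formula is \emph{valid} if it is true at every state of every model.
\end{definition}

The sets in $\Def(M)$ are exactly the extensions of epistemic formulas, and so the $G$-moves are exactly the extensions of formulas in $\cL_G$. Hence $M,w\models\coal{G}\phi$ iff there is a $G$-move $X\ni w$ such that $M|(X\cap Y),w\models\phi$ for every $\oG$-move $Y\ni w$. We call such an $X$ \emph{winning}. In particular, $\Box$ quantifies over all $A$-moves that contain the current state.

Variables that do not occur in a formula can affect its truth value, but only through the algebra that they help to generate.

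\begin{lemma}[Renaming]\label{renaming}
Let $j$ be a bijection from the states of $M$ to those of $N$ that preserves every $\sim_i$ in both directions, preserves the truth values of the variables in $\phi$, and maps $\Bool(M)$ onto $\Bool(N)$. Then $M,w\models\phi$ iff $N,j(w)\models\phi$.
\end{lemma}
\begin{proof}
We use induction on $\phi$, for all $M$, $N$ and $j$ at once. The members of $\Bool(M|X)$ are the traces on $X$ of the members of $\Bool(M)$. So the hypotheses pass from $M,N$ to $M|X,N|j[X]$, for any set $X$. This settles the case of announcements. Moreover, $j$ maps $\Def(M)$ onto $\Def(N)$, and thus the $G$-moves of $M$ onto those of $N$. This settles the case $\coal{G}$. The other cases are immediate.
\end{proof}

\subsection{Example}\label{example}

One might hope to express that $\psi$ is winning by $\ann{\psi}\Box\phi$. This formula demands too much, since it lets $G$ speak a second time. It also demands too little, as the following model shows.

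There are two agents and five states. The $a$-classes are $\{1,2\}$, $\{3,4\}$, $\{5\}$, and the $b$-classes are $\{1\}$, $\{2,3\}$, $\{4,5\}$. The variable $p$ is true at $1$ and $4$, the variable $q$ is true at $5$, and all other variables are false everywhere. Let $\phi:=K_b\hK_ap\vee K_b\neg\hK_ap$ and $\psi:=K_a\neg q$.

Announcing $\psi$ removes state $5$ and leaves a model with an automorphism that swaps $1$ with $4$ and $2$ with $3$. Its only definable sets containing $2$ are $\{2,3\}$ and the whole domain. Therefore
$$M,2\models\ann{\psi}\Box\phi .$$
But if $b$ says $\chi:=K_b\neg q$ at the same moment, the states $1,2,3$ remain, and
$$M,2\not\models\phi_{\psi,\chi}.$$
Agent $a$ does have a winning announcement, namely $K_aK_b\neg q$. The trouble with $\psi$ is that it destroys a distinction that a simultaneous reply can still use. The same effect drives the counterexample of \cite{Dol26}. A formula that certifies $\psi$ must therefore quantify over replies \emph{before} $\psi$ is announced.

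\section{Axiomatization}\label{sec.ax}

We first define the formulas that occur in our main rule. The variable $r$ marks the states of the original model inside a larger one.

\begin{definition}\label{cert}
Let $r\in\Prop$. For an announcement $\psi=\bigwedge_iK_i\psi_i$ by any group, put $\psi^r:=\bigwedge_iK_i[r]\psi_i$. For $\emptyset\neq G\neq A$, $\psi\in\cL_G$, $\gamma\in\cL_{EL}$ and $\alpha,\phi\in\cL_{CAL}$, put
\begin{align*}
\ext(\alpha)&:=\ann{r}\alpha\vee K_{\oG}\neg r,\\
\sig(\gamma)&:=\hK_G\ann{\neg r}\gamma,\\
\Cert^G_r(\alpha,\psi,\gamma,\phi)&:=\ann{\ext(\alpha)}\big(\ann{\psi^r}\sig(\gamma)\wedge\Box(\sig(\gamma)\imp[r]\phi)\big).
\end{align*}
\end{definition}

The formula $\ext(\alpha)$ carries out the announcement $\alpha$ on the $r$-states, and retains those other states at which the opponents know $\neg r$. The \emph{signature} $\sig(\gamma)$ describes the states outside $r$. The \emph{certificate} $\Cert^G_r$ says that $\psi$ produces the signature, and that every joint announcement that produces the signature makes $\phi$ true in the $r$-part.

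\begin{table}[ht]
\centering
\begin{tabular}{lp{12.3cm}}
(P) & propositional tautologies\\
(S5) & the axioms K, T, 4 and 5 for each $K_i$\\
(RK) & $[\alpha](\phi\imp\phi')\imp([\alpha]\phi\imp[\alpha]\phi')$\\
(R0) & $[\top]\phi\eq\phi$\\
(R1) & $[\alpha]p\eq(\alpha\imp p)$\\
(R2) & $[\alpha]\neg\phi\eq(\alpha\imp\neg[\alpha]\phi)$\\
(R3) & $[\alpha](\phi\wedge\phi')\eq([\alpha]\phi\wedge[\alpha]\phi')$\\
(R4) & $[\alpha]K_i\phi\eq(\alpha\imp K_i[\alpha]\phi)$\\
(R5) & $[\alpha][\beta]\phi\eq[\alpha\wedge[\alpha]\beta]\phi$\\[1ex]
(C1) & $\Box\phi\imp[\chi]\phi$, for $\chi\in\cL_A$\\
(C2) & $\coal{A}\phi\imp\neg\Box\neg\phi$\\[1ex]
(MP) & From $\phi$ and $\phi\imp\phi'$, infer $\phi'$.\\
(Nec) & From $\phi$, infer $K_i\phi$ and $[\alpha]\phi$.\\
(RE) & From $\alpha\eq\beta$, infer $[\alpha]\phi\eq[\beta]\phi$.\\[1ex]
(CI) & From $\theta\imp[\alpha]\phi_{\psi,\chi}$ for all $\chi\in\cL_{\oG}$, infer $\theta\imp[\alpha]\coal{G}\phi$.\newline Here $\psi\in\cL_G$ is fixed.\\[.5ex]
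(CE) & From $\ann{r}\theta\imp\neg\Cert^G_r(\alpha,\psi,\gamma,\phi)$ for all $\psi\in\cL_G$ and $\gamma\in\cL_{EL}$,\newline infer $\theta\imp\neg\ann{\alpha}\coal{G}\phi$.\newline Here $\emptyset\neq G\neq A$, and $r$ does not occur in $\theta$, $\alpha$ or $\phi$.
\end{tabular}
\caption{The axiomatization $CAL$}\label{table}
\end{table}

\begin{definition}
We write $\vdash\phi$, and call $\phi$ a \emph{theorem}, if $\phi$ lies in the least subset of $\cL_{CAL}$ that contains the axioms of Table \ref{table} and is closed under its rules. A formula $\phi$ is \emph{consistent} if $\not\vdash\neg\phi$.
\end{definition}

The table contains a standard system for public announcement logic. Hence every formula of $\cL_{PAL}$ is provably equivalent to an epistemic one, and every valid formula of $\cL_{PAL}$ is a theorem \cite[Chapter 7]{DEL}. By (RK) and (Nec), each $[\alpha]$ is a normal modality. The following theorems are direct consequences of (R2)--(R5) and (RE), and we use them without comment:
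\[
\begin{array}{ll}
\neg\alpha\imp[\alpha]\phi & \ann{\alpha}\phi\eq\alpha\wedge[\alpha]\phi\\
\ann{\alpha}(\phi\wedge\phi')\eq\ann{\alpha}\phi\wedge\ann{\alpha}\phi' \qquad & \ann{\alpha}\hK_i\phi\eq\alpha\wedge\hK_i\ann{\alpha}\phi\\
{[\alpha][\beta]\phi\eq[\ann{\alpha}\beta]\phi} & \ann{\alpha}\ann{\beta}\phi\eq\ann{\ann{\alpha}\beta}\phi .
\end{array}
\]

Our first proposition says that a single certificate takes care of all replies.

\begin{proposition}\label{works}
For every $\chi\in\cL_{\oG}$ we have $\vdash\Cert^G_r(\alpha,\psi,\gamma,\phi)\imp[r][\alpha]\phi_{\psi,\chi}$.
\end{proposition}
\begin{proof}
Abbreviate $\ext(\alpha)$ by $\varepsilon$ and $\sig(\gamma)$ by $\iota$. The formula $\psi^r\wedge\chi^r$ is provably equivalent to a member of $\cL_A$. So (C1) and (RE) give
$$\vdash\Box(\iota\imp[r]\phi)\imp[\psi^r\wedge\chi^r](\iota\imp[r]\phi).$$
The formulas $\psi^r\imp[r]\psi$ and $\ann{\psi^r\wedge\chi^r}r\eq\ann{r}(\psi\wedge\chi)$ are validities of $\cL_{PAL}$. From the latter we get $\vdash[\psi^r\wedge\chi^r][r]\phi\eq[r][\psi\wedge\chi]\phi$. Putting $\xi:=\ann{\psi^r}\iota\imp[\psi^r\wedge\chi^r]\iota$, we obtain
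\begin{equation}\label{eq.inner}
\vdash\xi\wedge\ann{\psi^r}\iota\wedge\Box(\iota\imp[r]\phi)\imp[r]\phi_{\psi,\chi}.
\end{equation}

Next we show $\vdash[\varepsilon]\xi$. Let $\eta:=\neg r\imp K_{\oG}\neg r$. In a model where $\eta$ holds everywhere, $\chi^r$ is true at all $\neg r$-states, so the announcements $\psi^r$ and $\psi^r\wedge\chi^r$ retain the same $\neg r$-states. The truth of $\iota$ at a state depends only on the $\neg r$-part of the model and on how that state is related to it. Thus $\xi$ holds throughout such a model. By passing to generated submodels we see that $\xi$ is a consequence of $\{K_A^n\eta\mid n\in\Nat\}$. As $\xi\in\cL_{PAL}$, compactness of epistemic logic gives an $n$ such that $K_A^n\eta\imp\xi$ is valid, and hence a theorem.

By (R1)--(R4), $[\varepsilon]\eta$ is provably equivalent to $\varepsilon\wedge\neg r\imp K_{\oG}(\varepsilon\imp\neg r)$. This is a theorem, because $\vdash\ann{r}\alpha\imp r$. By (Nec), (R3) and (R4) we get $\vdash[\varepsilon]K_A^n\eta$, and so $\vdash[\varepsilon]\xi$.

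Applying $[\varepsilon]$ to (\ref{eq.inner}) now yields $\vdash\Cert^G_r(\alpha,\psi,\gamma,\phi)\imp[\varepsilon][r]\phi_{\psi,\chi}$. Since $\oG\neq\emptyset$, we have $\vdash K_{\oG}\neg r\imp\neg r$, and therefore $\vdash\ann{\varepsilon}r\eq\ann{r}\alpha$. So $[\varepsilon][r]$ may be replaced by $[r][\alpha]$.
\end{proof}

The second proposition says that a certificate can always be supplied by enlarging the model.

\begin{proposition}\label{exists}
Let $\emptyset\neq G\neq A$, and let $r$ not occur in $\theta$, $\alpha$ or $\phi$. If $\theta\wedge\ann{\alpha}\coal{G}\phi$ is satisfiable, then so is $\ann{r}\theta\wedge\Cert^G_r(\alpha,\psi,\gamma,\phi)$ for some $\psi\in\cL_G$ and $\gamma\in\cL_{EL}$.
\end{proposition}
\begin{proof}
Let $M,w\models\theta\wedge\ann{\alpha}\coal{G}\phi$, where $M=(W,\sim,V)$. We may assume that $V(r)=W$. Indeed, take distinct variables $r=r_0,r_1,\dots$ that do not occur in $\theta,\alpha,\phi$. Give $r_0$ the value $W$, and give $r_{k+1}$ the old value of $r_k$. This leaves $\Bool(M)$ unchanged, so Lemma \ref{renaming} applies.

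Let $U=\br{\alpha}^M$ and $N=M|U$. Choose $\psi\in\cL_G$ such that $X=\br{\psi}^N$ is winning for $\phi$ at $w$ in $N$. We use the notation of Lemma \ref{shift}, with $\mathcal{D}=\Def(N)$ and $I=U^{\mathbb{Z}}$.

\smallskip\noindent\textbf{The larger model.}
For each $x\in I$ take a \emph{cell} $E_x=\{y_x,z_x,u_x,v_x\}$ of four new states, and let $Z$ be the union of the cells. The model $M'$ has domain $W\cup Z$ and the following classes.
\begin{itemize}
\item For $i\in\oG$: the $i$-classes of $M$, and the cells $E_x$.
\item For $i\in G$: the sets $C\cup\{z_x\mid x(0)\in C\}$, where $C$ is an $i$-class of $M$; the \emph{hub} $\{y_x\mid x\in I\}$; and the \emph{links} $\{u_x,v_{\sigma x}\}$ for $x\in I$.
\end{itemize}
On $W$ the valuation is $V$. Pick five distinct variables $p_y,p_z,p_u,p_v,m$ other than $r$. On $Z$, the variable $p_y$ is true exactly at the states $y_x$, and likewise for $p_z,p_u,p_v$. The variable $m$ is true exactly at those $y_x$ with $x(0)\in X$. All other variables, including $r$, are false on $Z$. Fix $a\in G$ and $b\in\oG$, and put
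$$\delta:=(m\eq\hK_bp_z)\wedge\hK_b(p_u\wedge\hK_ap_v),\qquad \gamma:=\hK_b(p_y\wedge K_a\delta).$$

We have $M'|r=M$, and so $M',w\models\ann{r}\theta$. The extension of $\ext(\alpha)$ in $M'$ is $U\cup Z$. Let $N'=M'|(U\cup Z)$, and note that $N'|r=N$. It remains to show that $\ann{\psi^r}\sig(\gamma)$ and $\Box(\sig(\gamma)\imp[r]\phi)$ are true at $w$ in $N'$.

\smallskip\noindent\textbf{Step 1: definable sets.}
For $Y\subseteq U\cup Z$ let $J_y=\{x\mid y_x\in Y\}$, and define $J_z,J_u,J_v$ similarly. Call $Y$ \emph{tame} if $Y\cap U\in\Def(N)$ and these four sets are cylinder sets. We claim that every member of $\Def(N')$ is tame.

The tame sets form a Boolean algebra that contains the values of all variables. Let $Y$ be tame. For $i\in\oG$, the $i$-saturation of $Y$ consists of the $i$-saturation of $Y\cap U$ in $N$ and the cells $E_x$ with $x\in J_y\cup J_z\cup J_u\cup J_v$. For $i\in G$, let $D$ be the $i$-saturation in $N$ of $(Y\cap U)\cup\pi[J_z]$. Then the $i$-saturation of $Y$ has trace $D$ on $U$, and its four index sets are, in order,
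$$I\text{ or }\emptyset,\qquad \pi^{-1}[D],\qquad J_u\cup\sigma^{-1}[J_v],\qquad \sigma[J_u]\cup J_v .$$
In both cases the saturation is tame by Lemma \ref{shift}.1. This proves the claim.

\smallskip\noindent\textbf{Step 2: $\psi$ produces the signature.}
In $N'$, the formula $\psi^r$ is true on $X$, at those $z_x$ with $x(0)\in X$, and at all $y_x,u_x,v_x$. It is false elsewhere. After announcing $\psi^r$ and then $\neg r$, the formula $\delta$ therefore holds at every $y_x$, and $\gamma$ holds at every remaining $z_x$. Choose $x$ with $x(0)=w$. Then $z_x$ remains and $z_x\sim_aw$. Hence $N',w\models\ann{\psi^r}\sig(\gamma)$.

\smallskip\noindent\textbf{Step 3: the signature determines the move of $G$.}
For each $i\in A$ let $Y_i$ be an $i$-move of $N'$ that contains $w$. Put $Y_G=\bigcap_{i\in G}Y_i$, $Y_{\oG}=\bigcap_{i\in\oG}Y_i$ and $Y=Y_G\cap Y_{\oG}$. Suppose that $N'|Y,w\models\sig(\gamma)$. Then $Y$ meets the hub, and $\delta$ holds in $N'|(Y\cap Z)$ at every $y_x\in Y$.

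Since the hub is an $i$-class for each $i\in G$, it is included in $Y_G$. Each cell is either included in $Y_{\oG}$ or disjoint from it. So the set $J=\{x\mid y_x\in Y\}$ equals $\{x\mid E_x\subseteq Y_{\oG}\}$. It is non-empty, and it is a cylinder set by Step 1. If $x\in J$, the second conjunct of $\delta$ gives $v_{\sigma x}\in Y$, so that $\sigma x\in J$. By Lemma \ref{shift}.2, $J=I$. Thus $Z\subseteq Y_{\oG}$, and for every $x\in I$,
$$x(0)\in X \quad\text{iff}\quad z_x\in Y \quad\text{iff}\quad z_x\in Y_G \quad\text{iff}\quad x(0)\in Y_G .$$
The first equivalence is the first conjunct of $\delta$, and the last holds because $z_x\sim_ix(0)$ for all $i\in G$. Since $\pi$ is onto, $Y_G\cap U=X$.

By Step 1, $Y_i\cap U$ is an $i$-move of $N$ for each $i\in\oG$. So $Y\cap U$ is the intersection of $X$ with a $\oG$-move of $N$ that contains $w$. As $X$ is winning, $N|(Y\cap U),w\models\phi$. This means that $N'|Y,w\models[r]\phi$, as required.
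\end{proof}

The proof uses the same $\gamma$ for all $\theta,\alpha,\phi$. One may therefore restrict the premises of (CE) to that single $\gamma$.

\begin{theorem}\label{sound}
Every theorem of $CAL$ is valid.
\end{theorem}
\begin{proof}
Rule (CE) preserves validity by Proposition \ref{exists}. The remaining axioms and rules are sound directly by the semantics.
\end{proof}

\section{Completeness}\label{sec.comp}

We build a model step by step from finite diagrams. Each use of (CE) moves the construction into a larger model, so a diagram also carries a formula that marks the part in which we are interested. We begin with an induction principle that is used here and again in Section \ref{sec.canon}.

\begin{lemma}\label{induction}
Let $P\subseteq\Prop$. Let $\Phi$ be a set of formulas that contains $\top$ and the variables in $P$, and is closed under $\neg$, $\wedge$, every $K_i$, and provable equivalence. Call $\phi$ \emph{safe} if $[\alpha]\phi\in\Phi$ for all $\alpha\in\Phi$.
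\begin{enumerate}
\item Every epistemic formula over $P$ is safe.
\item If $\coal{G}\phi$ is safe for all $G$ and all safe $\phi$ over $P$, then $\Phi$ contains every formula over $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (Nec) and (R1), $\top$ and the variables in $P$ are safe. By (R2)--(R4), safe formulas are closed under $\neg$, $\wedge$ and $K_i$. This proves the first item. If $\beta$ and $\phi$ are safe and $\alpha\in\Phi$, then $\alpha\wedge[\alpha]\beta\in\Phi$, and so $[\alpha][\beta]\phi\in\Phi$ by (R5). Thus $[\beta]\phi$ is safe. Under the hypothesis of the second item, all formulas over $P$ are then safe by structural induction, and they lie in $\Phi$ by (R0).
\end{proof}

\subsection{Completeness of $CAL$}

\begin{lemma}[Witness Lemma]\label{witness}
If $\theta\wedge\ann{\alpha}\coal{G}\phi$ is consistent, then there are formulas $\kappa,\delta$ and $\psi\in\cL_G$ such that $\ann{\kappa}\theta\wedge\delta$ is consistent and $\vdash\delta\imp[\kappa][\alpha]\phi_{\psi,\chi}$ for all $\chi\in\cL_{\oG}$.
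\end{lemma}
\begin{proof}
\textbf{Case} $G=\emptyset$. Take $\kappa=\psi=\top$ and $\delta=[\alpha]\Box\phi$, and use (C1), (RE) and (R0).

\textbf{Case} $G=A$. By (C2), $\not\vdash\theta\imp[\alpha]\Box\neg\phi$. By (CI) for the empty coalition, there is $\psi\in\cL_A$ with $\not\vdash\theta\imp[\alpha](\top\wedge[\top\wedge\psi]\neg\phi)$. So $\theta\wedge\ann{\alpha}\ann{\psi}\phi$ is consistent. Take $\kappa=\top$ and $\delta=\ann{\alpha}\ann{\psi}\phi$. This suffices, since the only reply is $\top$.

\textbf{Case} $\emptyset\neq G\neq A$. Let $\kappa$ be a variable $r$ that does not occur in $\theta,\alpha,\phi$. By (CE), there are $\psi$ and $\gamma$ such that $\ann{r}\theta\wedge\Cert^G_r(\alpha,\psi,\gamma,\phi)$ is consistent. Let $\delta$ be this certificate, and apply Proposition \ref{works}.
\end{proof}

\begin{definition}
A \emph{diagram} $D$ consists of a finite undirected tree with edges labelled by agents, a formula $\lambda(t)$ for each vertex $t$, and a formula $\rho$ such that $\vdash\lambda(t)\imp\rho$ for all $t$.

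The \emph{description} $D_t$ of $D$ at $t$ is defined by recursion on the size of the tree. It is the conjunction of $\lambda(t)$ with one formula $\hK_i\zeta$ for each $i$-edge from $t$ to a vertex $t'$, where $\zeta$ is the description at $t'$ of the component of $t'$ that remains when the edge is removed.

We say that $D$ \emph{forces $\phi$ at $t$} if $\vdash\lambda(t)\imp[\rho]\phi$. A diagram \emph{extends} $D$ if its edge-labelled tree includes that of $D$ and it forces, at each vertex of $D$, everything that $D$ forces there.
\end{definition}

If $t$ and $t'$ are joined by an $i$-edge, then $D_t$ and $D_{t'}$ are provably equivalent to formulas of the form $\zeta\wedge\hK_i\zeta'$ and $\zeta'\wedge\hK_i\zeta$. By (S5) and (Nec), one of these is consistent iff the other is. So either all descriptions of $D$ are consistent or none is. In the first case we call $D$ \emph{consistent}.

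\begin{lemma}\label{coherent}
Let $D$ be consistent.
\begin{enumerate}
\item The set of formulas forced at $t$ contains all theorems, is closed under (MP), and does not contain $\neg\top$.
\item If $t$ and $t'$ are joined by an $i$-edge and $K_i\phi$ is forced at $t$, then $\neg\phi$ is not forced at $t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because $[\rho]$ is normal and $\rho\wedge[\rho]\neg\top$ is inconsistent. If the second failed, we would have $\vdash\lambda(t)\imp K_i[\rho]\phi$ and $\vdash\lambda(t')\imp\neg[\rho]\phi$, which makes $D_t$ inconsistent.
\end{proof}

\begin{lemma}[Extension Lemma]\label{extension}
Let $t$ be a vertex of a consistent diagram $D$.
\begin{enumerate}
\item For each $\phi$, some consistent extension forces $\phi$ or $\neg\phi$ at $t$.
\item If $D$ forces $\neg K_i\phi$ at $t$, then some consistent extension forces $\neg\phi$ at an $i$-neighbour of $t$.
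\item If $D$ forces $\neg[\alpha]\coal{G}\phi$ at $t$ and $\psi\in\cL_G$, then some consistent extension forces $\neg[\alpha]\phi_{\psi,\chi}$ at $t$ for some $\chi\in\cL_{\oG}$.
\item If $D$ forces $\ann{\alpha}\coal{G}\phi$ at $t$, then there are $\psi\in\cL_G$ and a consistent extension that forces $[\alpha]\phi_{\psi,\chi}$ at $t$ for all $\chi\in\cL_{\oG}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjoining a formula to $\lambda(t)$ has the effect of conjoining it to $D_t$. Note also that $\vdash\neg[\rho]\zeta\imp[\rho]\neg\zeta$ for every $\zeta$.

1. One of $[\rho]\phi$ and $\neg[\rho]\phi$ is consistent with $D_t$. Conjoin it to $\lambda(t)$.

2. We have $\vdash\lambda(t)\imp\hK_i\ann{\rho}\neg\phi$. Attach to $t$, by an $i$-edge, a new leaf with label $\ann{\rho}\neg\phi$. The new description at $t$ is provably equivalent to $D_t$.

3. Let $\beta=\ann{\rho}\alpha$, so that $[\beta]$ and $[\rho][\alpha]$ are interchangeable. We have $\vdash D_t\imp\neg[\beta]\coal{G}\phi$, and hence $\not\vdash D_t\imp[\beta]\coal{G}\phi$. By (CI), there is $\chi$ such that $D_t\wedge\neg[\rho][\alpha]\phi_{\psi,\chi}$ is consistent. Conjoin $\neg[\rho][\alpha]\phi_{\psi,\chi}$ to $\lambda(t)$.

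4. Again let $\beta=\ann{\rho}\alpha$. Then $\vdash D_t\imp\ann{\beta}\coal{G}\phi$. By Lemma \ref{witness} there are $\kappa,\delta,\psi$ such that $\ann{\kappa}D_t\wedge\delta$ is consistent and $\vdash\delta\imp[\kappa][\rho][\alpha]\phi_{\psi,\chi}$ for all $\chi\in\cL_{\oG}$. Define $D'$ on the same tree by
$$\rho'=\ann{\kappa}\rho,\qquad \lambda'(t)=\ann{\kappa}\lambda(t)\wedge\delta,\qquad \lambda'(t')=\ann{\kappa}\lambda(t')\ \text{ for } t'\neq t .$$
Each new label implies $\rho'$, so $D'$ is a diagram. Pushing $\ann{\kappa}$ through conjunctions and the operators $\hK_i$ gives $\vdash\ann{\kappa}D_t\wedge\delta\imp D'_t$, so $D'$ is consistent. Finally, $[\rho']$ and $[\kappa][\rho]$ are interchangeable. Hence $D'$ extends $D$ and forces every $[\alpha]\phi_{\psi,\chi}$ at $t$.
\end{proof}

Fix a consistent formula $\theta$. Let $D^0$ have a single vertex $0$, with $\lambda(0)=\theta$ and $\rho=\top$. It forces $\theta$ at $0$ by (R0). We use natural numbers as vertices, so that Lemma \ref{extension} poses countably many tasks, each given by an item, a vertex and the relevant formulas. List the tasks so that each occurs infinitely often. Obtain $D^{n+1}$ from $D^n$ by carrying out the $n$-th task if its hypotheses hold in $D^n$, and put $D^{n+1}=D^n$ otherwise.

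\begin{definition}
For a vertex $t$ of some $D^n$, let $T_t$ be the set of formulas forced at $t$ at some stage. The model $M^\theta$ has all these vertices as states. Its relation $\sim_i$ is the equivalence relation generated by the $i$-edges, and $V(p)=\{t\mid p\in T_t\}$.
\end{definition}

By Lemmas \ref{coherent}.1 and \ref{extension}.1, each $T_t$ contains all theorems, is closed under (MP), and contains exactly one of $\phi$ and $\neg\phi$ for every $\phi$. Moreover,
\begin{align}
K_i\phi\in T_t \quad&\text{iff}\quad \phi\in T_{t'}\text{ for all } t'\sim_it, \label{eq.K}\\
[\alpha]\coal{G}\phi\in T_t \quad&\text{iff}\quad (\exists\psi\in\cL_G)(\forall\chi\in\cL_{\oG})\ [\alpha]\phi_{\psi,\chi}\in T_t. \label{eq.G}
\end{align}
For (\ref{eq.K}), Lemma \ref{coherent}.2 and axiom 4 carry $K_i\phi$ along $i$-edges, and axiom T then gives $\phi$. The converse follows from Lemma \ref{extension}.2. In (\ref{eq.G}) both sides hold if $\alpha\notin T_t$. If $\alpha\in T_t$, the direction from left to right follows from Lemma \ref{extension}.4, and the converse from Lemma \ref{extension}.3.

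\begin{lemma}[Truth Lemma]\label{truth}
For all $\phi\in\cL_{CAL}$ and all states $t$, we have $\phi\in T_t$ iff $M^\theta,t\models\phi$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the set of formulas for which the equivalence holds at all $t$. It contains $\top$ and the variables and is closed under $\neg$ and $\wedge$. It is closed under $K_i$ by (\ref{eq.K}), and under provable equivalence by Theorem \ref{sound}. We apply Lemma \ref{induction} with $P=\Prop$.

Let $\phi$ be safe and $\alpha\in\Phi$. For $\psi\in\cL_G$ and $\chi\in\cL_{\oG}$, the formula $[\alpha]\phi_{\psi,\chi}$ is provably equivalent to
$$[\alpha]\psi\wedge[\alpha\wedge[\alpha](\psi\wedge\chi)]\phi .$$
This lies in $\Phi$, because $\psi$, $\psi\wedge\chi$ and $\phi$ are safe. By (\ref{eq.G}), $[\alpha]\coal{G}\phi\in T_t$ iff there is $\psi$ such that $M^\theta,t\models[\alpha]\phi_{\psi,\chi}$ for all $\chi$. By the semantics, the latter holds iff $M^\theta,t\models[\alpha]\coal{G}\phi$. So $\coal{G}\phi$ is safe.
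\end{proof}

\begin{theorem}\label{complete}
A formula of $\cL_{CAL}$ is valid iff it is a theorem of $CAL$.
\end{theorem}
\begin{proof}
Soundness is Theorem \ref{sound}. If $\not\vdash\phi$, then $\theta=\neg\phi$ is consistent. Since $\theta\in T_0$, Lemma \ref{truth} gives $M^\theta,0\not\models\phi$.
\end{proof}

\subsection{Completeness with group announcements and common knowledge}

We now add the operators $[G]$ of $GAL$, the common knowledge operators $C_G$, or both. The quantifiers continue to range over the sets $\cL_G$. Put
$$\Inst([G]\phi)=\{[\psi]\phi\mid\psi\in\cL_G\},\qquad \Inst(C_G\phi)=\{K_G^n\phi\mid n\in\Nat\}.$$
For each new operator $O$, the formula $O\phi$ is true iff all members of $\Inst(O\phi)$ are true. We read Table \ref{table} as schemata over the extended language, and add the usual axiom and rule:
\begin{center}
\begin{tabular}{ll}
(OA) & $O\phi\imp\zeta$, for $\zeta\in\Inst(O\phi)$\\
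(OI) & From $\theta\imp[\alpha]\zeta$ for all $\zeta\in\Inst(O\phi)$, infer $\theta\imp[\alpha]O\phi$.
\end{tabular}
\end{center}

\begin{theorem}\label{extensions}
The resulting systems are sound and complete for $CoGAL$, for $CAL$ with common knowledge, and for $CoGAL$ with common knowledge.
\end{theorem}
\begin{proof}
Lemma \ref{renaming} extends to the new operators. The proof of Proposition \ref{exists} uses no other property of the language of $\theta,\alpha,\phi$, so (CE) remains sound. Soundness of (OA) and (OI) is immediate. The derivations in Proposition \ref{works} and Lemma \ref{witness} are unchanged.

Add a fifth item to Lemma \ref{extension}: if $D$ forces $\neg[\alpha]O\phi$ at $t$, then some consistent extension forces $\neg[\alpha]\zeta$ at $t$ for some $\zeta\in\Inst(O\phi)$. It is proved like item 3, with (OI) in place of (CI). Together with (OA), it ensures that $[\alpha]O\phi\in T_t$ iff $[\alpha]\zeta\in T_t$ for all $\zeta\in\Inst(O\phi)$.

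In the Truth Lemma, suppose that $\phi$ is safe. By the closure properties in the proof of Lemma \ref{induction}, every member of $\Inst(O\phi)$ is safe. Hence $O\phi$ is safe, and the structural induction goes through.
\end{proof}

\section{Failure of the canonical model method}\label{sec.canon}

Call a pair $(\Gamma,\theta)$ a \emph{truth-preserving inference} if $\theta$ is true at every state of every model at which all of $\Gamma$ is true. The completeness proofs for $APAL$, $GAL$ and $CoRGAL$ specify countably many such inferences, and show that every maximally consistent set closed under them is satisfied in a canonical model. Our rule (CE) is only claimed to preserve validity. The next theorem explains why we had to leave the usual pattern.

\begin{theorem}\label{nocanon}
Let $|A|\geq2$, and let $\mathcal{R}$ be a countable set of truth-preserving inferences in $\cL_{CAL}$. There is an unsatisfiable set $T\subseteq\cL_{CAL}$ that contains all valid formulas, contains exactly one of $\theta$ and $\neg\theta$ for every $\theta$, and is closed under (MP) and $\mathcal{R}$.
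\end{theorem}

For the proof we construct models with infinitely many columns, of which finitely many are defective. An agent wins by repairing the defective columns. A formula, however, can detect a defect only in the finitely many columns whose variables it mentions.

Fix distinct agents $a$ and $b$. Let $Q=2^{\Nat}$ be split into two non-empty clopen \emph{halves} $Q_0$ and $Q_1$. Choose five variables $\mathsf{s},\mathsf{e},\mathsf{f},\mathsf{g},\mathsf{h}$, and partition the other variables into infinite sets $P_0,P_1,\dots$. The \emph{support} $\supp(\theta)$ is the finite set of those $n$ such that a variable from $P_n$ occurs in $\theta$.

\begin{definition}
For $n\in\Nat$, \emph{column $n$} consists of states of five \emph{sorts}:
$$s^n,\qquad e^n_q,\ f^n_q\quad(q\in Q),\qquad g^n_{qq'},\ h^n_{qq'}\quad(q,q'\in Q,\ q\neq q').$$
The model $M_\emptyset$ is the union of the columns. The $a$-classes are $\{s^n\mid n\in\Nat\}$ and the pairs $\{e^n_q,f^n_q\}$ and $\{g^n_{qq'},h^n_{qq'}\}$. For every other agent the classes are
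$$\{s^n\}\cup\{e^n_q\mid q\in Q\}\qquad\text{and}\qquad F^n_q=\{f^n_q\}\cup\{g^n_{qq'},h^n_{q'q}\mid q'\neq q\}.$$
The variables $\mathsf{s},\dots,\mathsf{h}$ are true at the states of the corresponding sort. A \emph{basic} set consists of the states of one sort in one column whose subscripts lie in given clopen sets, one for each subscript. A \emph{simple} set is a finite union of basic sets. The values of the variables in $P_n$ are exactly the simple subsets of column $n$, of which there are countably many.

For finite $S\subseteq\Nat$, the model $M_S$ is obtained from $M_\emptyset$ by removing $g^n_{qq'}$ and $h^n_{qq'}$ whenever $n\in S$ and $q,q'$ lie in different halves. Its basic and simple sets are the traces of those of $M_\emptyset$.
\end{definition}

Think of the classes $F^n_q$ as vertices and of the pairs $\{g^n_{qq'},h^n_{qq'}\}$ as edges. Column $n$ of $M_S$ is then a complete graph if $n\notin S$, and two disjoint complete graphs if $n\in S$. A set belongs to $\Bool(M_S)$ iff it is simple in each column and is the same union of sorts in all but finitely many columns.

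\begin{lemma}\label{simple}
For every formula $\theta$, we have $\br{\theta}^{M_S}\in\Bool(M_S)$.
\end{lemma}
\begin{proof}
Take a finite clopen partition of $Q$ that refines the halves and is fine enough to describe the values of the variables in $\theta$. A homeomorphism of $Q$ that maps each part onto itself acts on the subscripts in any chosen column. This action satisfies the hypotheses of Lemma \ref{renaming}. By Lemma \ref{cantor}, such homeomorphisms act transitively on each basic set determined by parts of the partition. So $\br{\theta}$ is simple in each column.

In a column outside $S\cup\supp(\theta)$ we may use all homeomorphisms of $Q$, so there $\br{\theta}$ is a union of sorts. Lemma \ref{renaming} also applies to the exchange of two such columns, so this union is the same in all of them.
\end{proof}

\begin{lemma}\label{monotone}
Let $X'\subseteq X$ be members of $\Bool(M_S)$, let $X'$ be a union of $a$-classes of $M_S|X$, and let $w\in X'$. If $a\in G$, then $M_S|X',w\models\coal{G}\phi$ implies $M_S|X,w\models\coal{G}\phi$. If $a\notin G$, the converse implication holds.
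\end{lemma}
\begin{proof}
By Lemma \ref{simple}, applied to formulas $\ann{\beta}\eta$ with $\beta$ defining $X$, the set $\Def(M_S|X)$ consists of the members of $\Bool(M_S)$ included in $X$. The same holds for $X'$. So $X'$ is an $a$-move of $M_S|X$, and the $i$-moves of $M_S|X'$ are exactly the traces on $X'$ of the $i$-moves of $M_S|X$. (Each is the trace of its $i$-saturation.)

If $a\in G$, a winning $G$-move of $M_S|X'$ is therefore also a $G$-move of $M_S|X$, and it has the same possible outcomes there. If $a\notin G$, let $Y$ be a winning $G$-move of $M_S|X$. Every reply in $M_S|X'$ is a $\oG$-move of $M_S|X$ included in $X'$. Hence $Y\cap X'$ is winning in $M_S|X'$.
\end{proof}

For $n\notin S$, say that a state of $M_S$ and a state of $M_{S\cup\{n\}}$ \emph{match} if they are the same state outside column $n$, or are states of the same sort in column $n$.

\begin{lemma}\label{invisible}
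Let $n\notin S$. Matching states of $M_S$ and $M_{S\cup\{n\}}$ satisfy the same formulas $\theta$ with $n\notin\supp(\theta)$.
\end{lemma}
\begin{proof}
Write $M=M_S$ and $M'=M_{S\cup\{n\}}$. A homeomorphism from $Q$ onto $Q$ induces a map $M'\to M$, and a homeomorphism from $Q$ onto a half induces a map $M\to M'$. In each case the map acts on the subscripts in column $n$ and is the identity elsewhere. We call these maps \emph{embeddings}. They have the following properties.
\begin{itemize}
\item An embedding sends each state to a matching state.
\item Its image is a union of $a$-classes and belongs to the algebra $\Bool$ of the target model.
\item As a map onto the restriction of the target to this image, it satisfies the hypotheses of Lemma \ref{renaming} for all formulas over $P=\Prop\setminus P_n$.
\item If $w$ and $w'$ match, then some embedding sends $w$ to $w'$ and some embedding sends $w'$ to $w$. This follows from Lemma \ref{cantor}, since the subscripts of a state in column $n$ of $M'$ lie in a single half.
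\end{itemize}
Let $\Phi$ be the set of formulas on which all matching states agree. It contains $\top$ and $P$, and it is closed under $\neg$, $\wedge$ and provable equivalence. It is closed under $K_i$, because an embedding that sends $w$ to $w'$ sends each $i$-neighbour of $w$ to a matching $i$-neighbour of $w'$, and vice versa.

By Lemma \ref{induction} it remains to show that $[\alpha]\coal{G}\phi\in\Phi$ for $\alpha\in\Phi$ and $\phi$ over $P$. Let $w$ in $M$ and $w'$ in $M'$ match. We may assume that both satisfy $\alpha$. Take an embedding $j:M'\to M$ with $j(w')=w$. Let $X=\br{\alpha}^M$, and let $X'$ be its intersection with the image of $j$. Since $\alpha\in\Phi$, the map $j$ sends $\br{\alpha}^{M'}$ onto $X'$. By Lemma \ref{renaming},
$$M'|\alpha,w'\models\coal{G}\phi\quad\text{iff}\quad M|X',w\models\coal{G}\phi .$$
By Lemmas \ref{simple} and \ref{monotone}, one of the two implications between $M'|\alpha,w'\models\coal{G}\phi$ and $M|\alpha,w\models\coal{G}\phi$ follows, its direction depending on whether $a\in G$. An embedding $M\to M'$ that sends $w$ to $w'$ gives the other implication.
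\end{proof}

We now define the goal of agent $a$:
\begin{align*}
\cut&:=\hK_b\hK_a\mathsf{f}\ \wedge\ \hK_b(\mathsf{e}\wedge K_a\neg\mathsf{f})\ \wedge\ K_bK_a\big(\mathsf{f}\imp K_b(\mathsf{g}\imp\hK_a\mathsf{h})\big),\\
\omega&:=K_a(\hK_b\mathsf{e}\wedge\neg\cut).
\end{align*}
At $s^n$, the formula $\cut$ says that some but not all vertices of column $n$ have been removed, and that no remaining vertex has a dangling edge.

\begin{lemma}\label{game}
Let $S$ be finite.
\begin{enumerate}
\item $M_S,s^0\models\coal{\{a\}}\omega$.
\item If $\psi\in\cL_{\{a\}}$ and $n\in S\setminus\supp(\psi)$, then $M_S,s^0\not\models\omega_{\psi,\chi}$ for some $\chi\in\cL_{A\setminus\{a\}}$ with $\supp(\chi)\subseteq\{n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $a$ remove, in each column $n\in S$, all states that have a subscript in $Q_1$. This is an $a$-move. Any reply retains a union of $b$-classes. So $\hK_b\mathsf{e}$ holds afterwards at every remaining $s^n$. Suppose that the first two conjuncts of $\cut$ hold there. Then there are $q,q'$, both in $Q_0$ if $n\in S$, such that the reply retains $F^n_q$ and removes $F^n_{q'}$, while $e^n_q$ and $f^n_q$ remain. The state $g^n_{qq'}$ remains and $h^n_{qq'}$ does not, so the third conjunct fails. Hence $\omega$ holds at $s^0$.

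2. If $\psi$ is false at $s^0$, any $\chi$ will do. So let $\psi$ be true at $s^0$, and hence at $s^n$. All states $e^n_q$ match one and the same state of $M_{S\setminus\{n\}}$. By Lemma \ref{invisible}, $\psi$ has the same truth value at all of them.

If this value is false, take $\chi=K_{A\setminus\{a\}}\top$. Afterwards $\hK_b\mathsf{e}$ fails at $s^n$. If it is true, then $\psi$ retains all $e^n_q$ and $f^n_q$. Take $\chi=K_{A\setminus\{a\}}\neg p$, where $p\in P_n$ has the value $\bigcup_{q\in Q_1}F^n_q$. Afterwards the first two conjuncts of $\cut$ hold at $s^n$. If $g^n_{qq'}$ remains, then $q\in Q_0$, and so $q'\in Q_0$ because $n\in S$. Its partner $h^n_{qq'}$ then satisfies both $\psi$ and $\chi$. So the third conjunct holds as well. In both cases $\omega$ fails at $s^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocanon}]
For an arbitrary set $S\subseteq\Nat$, let
$$T_S=\{\theta\mid M_{S\cap\supp(\theta)},s^0\models\theta\}.$$
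By Lemma \ref{invisible}, for every finite $F\supseteq\supp(\theta)$ we have $\theta\in T_S$ iff $M_{S\cap F},s^0\models\theta$. Hence $T_S$ contains all valid formulas, contains exactly one of $\theta$ and $\neg\theta$, and is closed under (MP). If $S$ is finite, $T_S$ is the set of formulas true at $s^0$ in $M_S$.

If $S$ is infinite, $T_S$ is unsatisfiable. Indeed, it contains $\coal{\{a\}}\omega$ by Lemma \ref{game}.1. Given $\psi\in\cL_{\{a\}}$, choose $n\in S\setminus\supp(\psi)$ and apply Lemma \ref{game}.2 to $S\cap(\supp(\psi)\cup\{n\})$. This gives a reply $\chi$ with $\neg\omega_{\psi,\chi}\in T_S$.

It remains to find an infinite $S$ such that $T_S$ is closed under $\mathcal{R}$. We may assume that $\mathcal{R}=\{(\Gamma_k,\theta_k)\mid k\in\Nat\}$. Put $S_0=\emptyset$, and suppose that the finite set $S_k$ has been defined. Since $T_{S_k}$ is the theory of a state, it contains $\theta_k$ or omits a member of $\Gamma_k$. Let $\zeta_k$ be that formula. Choose $n_k$ larger than all elements of $S_k\cup\supp(\zeta_k)$, and put $S_{k+1}=S_k\cup\{n_k\}$. The infinite set $S=\bigcup_kS_k$ agrees with $S_k$ on $\supp(\zeta_k)$. So $T_S$ also contains $\theta_k$ or omits a member of $\Gamma_k$, for every $k$.
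\end{proof}

\section{Comparison to other work}\label{sec.comparison}

The closest result is the axiomatization of $CoRGAL$ by Galimullin and Alechina \cite{GA18,Gal21}. Our rule (CI) is essentially what their rule for the relativised operator and their interaction axiom yield together. The difference lies in the elimination of the coalition operator, which they handle with the auxiliary operator and we handle with (CE). The gap in the earlier proof for $CoGAL$ \cite{GA17} concerned exactly the step of securing all replies to a chosen announcement. Lemma \ref{extension}.4 performs that step. We do not claim that the system of \cite{GA17} is complete; Theorem \ref{extensions} provides a different system for the same logic.

Infinitary rules for quantified announcements go back to \cite{APAL,GAL}; see also \cite{BD15}, and \cite{GAg21} for $APAL$ and $GAL$ with common knowledge. The pair (OA), (OI) follows these systems. They state their rules with the necessity forms of Goldblatt \cite{Goldblatt}. We only need the context $\theta\imp[\alpha](\cdot)$, because a diagram can be described from any of its vertices. This device and the step-by-step method are familiar from tense logic \cite[Sections 4.6 and 4.7]{BRV}, as are rules with a fresh variable \cite{Gabbay}.

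In the presence of quantified announcements, fresh variables require care. Using one to name an announcement can enlarge the range of the other quantifiers, and Kuijer \cite{Kuijer} showed that the finitary rule of this kind proposed for $APAL$ is unsound. Baltag, \"Ozg\"un and Vargas Sandoval \cite{APALM} obtain sound finitary rules by adding memory to the semantics, and in that setting they also reduce coalition announcements to group announcements. We keep the original semantics. Our fresh variable is true throughout the original model, so it defines no new set there, and the announcement $\psi$ appears explicitly in the premises.

French et al.\ \cite{FGDA} show that $GAL$ can express properties that $CAL$ cannot. Lemma \ref{invisible} is an inexpressibility result in the same vein, obtained from a different construction. In contrast, the proof of Proposition \ref{exists} shows that $CAL$ can quantify over the announcements of the opponents alone once the model has been suitably enlarged. The last step in the proof of Theorem \ref{nocanon} is a standard Baire category argument.

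\section{Conclusions}

Coalition announcement logic has a complete Hilbert system in its own language, for every finite set of agents, and so do its extensions with group announcements and common knowledge. With two or more agents, no countable set of truth-preserving inferences supports the canonical model construction for $CAL$.

Theorem \ref{nocanon} concerns infinite sets of formulas. It leaves open whether the valid formulas can be generated by an effectively given system whose infinitary rules all preserve truth. Like the systems for $APAL$, $GAL$ and $CoRGAL$ cited above, ours is infinitary, and we make no claim about finitary axiomatizability.

It would also be of interest to allow common knowledge inside the announcements over which the coalition operator quantifies. Our construction does not cover this case, since it uses the closure of the announcement language under relativization to $r$.

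\end{document}
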